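# A short proof of the price of anarchy of the α-proportional mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Fotakis and Skoulakis proved that every Nash equilibrium of the α-proportional mechanism attains at least a fraction $\rho=(1+2\sqrt\alpha)/(1+\sqrt\alpha)^2$ of the optimal welfare, and that this is tight. We simplify the proof by strengthening the statement: an equilibrium is at least as good as the best allocation of a $\rho$ fraction of the resource. This follows from one tangent inequality and one completed square, summed over the agents.

## 1. Setting and result

One unit of a divisible resource is shared among $n$ agents. Agent $i$ has a concave, nondecreasing valuation $v_i:[0,1]\to\mathbb R$ with $v_i(0)=0$. Differentiability is not assumed. An *allocation* is a vector $\mathbf o\ge 0$ with $\sum_i o_i\le 1$, and its *welfare* is $\mathrm{SW}(\mathbf o)=\sum_i v_i(o_i)$.

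Fix $\alpha\in(0,1]$. In the *α-proportional mechanism* [1], each agent bids $\theta_i\ge0$. The unit price and the shares are
$$
\lambda=\Big(\sum_j\theta_j^{1/\alpha}\Big)^{\alpha},\qquad x_i=\frac{\theta_i^{1/\alpha}}{\sum_j\theta_j^{1/\alpha}},
$$
and agent $i$ has utility $v_i(x_i)-\lambda x_i$. As in [1], if all bids are zero then nothing is allocated or paid. The case $\alpha=1$ is Kelly's mechanism [2]. *Equilibrium* means pure Nash equilibrium. The *price of anarchy* is the supremum, over instances and equilibria, of optimal welfare divided by equilibrium welfare.

Put $\tau=1/(1+\sqrt\alpha)$ and
$$
\rho=\frac{1+2\sqrt\alpha}{(1+\sqrt\alpha)^2}=2\tau-\tau^2=1-\alpha\tau^2 .
$$

**Theorem.** *For every equilibrium allocation $\mathbf x$ and every allocation $\mathbf o$,*
$$
\mathrm{SW}(\mathbf x)\ \ge\ \mathrm{SW}(\rho\,\mathbf o)\ \ge\ \rho\,\mathrm{SW}(\mathbf o).
$$
*Neither lower bound on $\mathrm{SW}(\mathbf x)$ holds for all instances with a constant larger than $\rho$. In particular, the price of anarchy is exactly $(1+\sqrt\alpha)^2/(1+2\sqrt\alpha)$.*

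**Previous results.** For $\alpha=1$, the tight bound $\mathrm{SW}(\mathbf x)\ge\frac34\mathrm{SW}(\mathbf o)$ is due to Johari and Tsitsiklis [3], who reduce to linear valuations and then optimize over instances. Roughgarden [4] gave a proof without that reduction. Correa, Schulz and Stier-Moses [5] gave a geometric proof that links the bound to selfish routing. For general $\alpha$, the bound $\mathrm{SW}(\mathbf x)\ge\rho\,\mathrm{SW}(\mathbf o)$ and its tightness are the main result of Caragiannis, Fotakis and Skoulakis [1, Theorems 4 and 5]. Theirs is the only earlier proof for general $\alpha$ that I know of.

**What is new.** The contribution is the proof in Section 2 and the stronger inequality $\mathrm{SW}(\mathbf x)\ge \mathrm{SW}(\rho\,\mathbf o)$ on which it rests. I have not seen this inequality stated before, even for $\alpha=1$. No result from the literature is used in any proof below.

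## 2. Proof of the bound

If all bids are zero, any agent could buy the whole resource at an arbitrarily small price. At an equilibrium this forces every $v_i\equiv0$, and there is nothing to prove. A sole positive bidder would gain by halving her bid. So we may assume that at least two bids are positive. Then $\sum_i x_i=1$ and every $x_i<1$.

Fix an agent $i$, and write $v,x,o$ for $v_i,x_i,o_i$. The quantity $\lambda^{1/\alpha}(1-x)=\sum_{j\ne i}\theta_j^{1/\alpha}$ does not depend on her bid. So she can obtain any share $y\in[0,1)$ for the payment
$$
c(y)=\lambda y\Big(\frac{1-x}{1-y}\Big)^{\alpha},\qquad\text{and}\qquad c'(x)=\lambda\Big(1+\frac{\alpha x}{1-x}\Big). \tag{1}
$$

**Step 1: move towards $\rho o$.** Let $d=\rho o-x$. For $0<\varepsilon<1$, concavity and then the equilibrium condition give
$$
\varepsilon\,\big(v(\rho o)-v(x)\big)\le v(x+\varepsilon d)-v(x)\le c(x+\varepsilon d)-c(x).
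$$
Divide by $\varepsilon$ and let $\varepsilon\to0$:
$$
v(\rho o)-v(x)\le c'(x)\,d. \tag{2}
$$

**Step 2: complete the square.** Since $0\le o\le1$ and $\rho=2\tau-\tau^2$,
$$
xd\le o\,x(\rho-x)=o\,\big[\tau^2(1-x)-(x-\tau)^2\big]\le o\,\tau^2(1-x).
$$
By (1) and $\rho+\alpha\tau^2=1$, it follows that
$$
c'(x)\,d\le\lambda\,(d+\alpha\tau^2o)=\lambda\,(o-x). \tag{3}
$$

**Step 3: sum.** The price $\lambda$ is the same for all agents, so (2) and (3) give
$$
\mathrm{SW}(\rho\,\mathbf o)-\mathrm{SW}(\mathbf x)\le\lambda\sum_i(o_i-x_i)\le0 .
$$
Finally, $v_i(\rho o_i)\ge\rho\,v_i(o_i)$ because $v_i$ is concave and $v_i(0)=0$. ∎

## 3. Proof of tightness

Step 2 is an equality at $(x,o)=(\tau,1)$ and at $(x,o)=(0,0)$, which suggests one large agent and many small ones. Up to scaling, this is the example of [1], and of [3] when $\alpha=1$.

For $n\ge2$, let $x_1=\tau$ and $x_i=(1-\tau)/(n-1)$ for $i\ge2$. The bids $\theta_i=x_i^\alpha$ produce these shares at the price $\lambda=1$. Give agent $i$ the linear valuation
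$$
v_i(y)=\Big(1+\frac{\alpha x_i}{1-x_i}\Big)y .
$$
Her payment function $c$ in (1) is convex, since it is a product of nonnegative, nondecreasing convex functions. Thus $v_i-c$ is concave, and by (1) its derivative vanishes at $x_i$. The bids therefore form an equilibrium.

Agent 1 has slope $1+\sqrt\alpha=1/\tau$, and the other agents' common slope tends to $1$ as $n\to\infty$. Hence
$$
\mathrm{SW}(\mathbf x)\to 1+(1-\tau)=\rho/\tau .
$$
For $\mathbf o=(1,0,\dots,0)$ and any $r\in(\rho,1]$, we have $\mathrm{SW}(r\mathbf o)=r\,\mathrm{SW}(\mathbf o)=r/\tau$. This exceeds $\mathrm{SW}(\mathbf x)$ for large $n$. ∎

## 4. Comparison with earlier proofs

Like the earlier proofs, this one starts from a first-order condition. Here that condition is derived directly in Step 1, which covers kinks and zero bidders without supergradients or a nonsmooth chain rule. The main saving comes afterwards. From its first-order condition, the proof in [1] goes on to:

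1. apply the tangent inequality at $0$ to bound the equilibrium welfare from below;
2. apply it again at $o_i$ to bound the optimum from above, singling out the agent with the largest supergradient;
3. form the ratio of the two bounds and remove a common term from numerator and denominator;
4. bound the contribution of the remaining agents separately;
5. maximize the rational function $\dfrac{1-(1-\alpha)x}{1-x+\alpha x^2}$, a calculation left to the reader.

Moving $\rho$ inside the valuation replaces these steps. The tangent inequality is used once, at $\rho o_i$, and after that the valuation is gone: (3) is an inequality about two numbers $x$ and $o$. All agents are treated alike, and no ratio is formed or maximized.

The argument also explains the constant. Completing the square needs $\rho=2\tau-\tau^2$, and cancelling the payments needs $\rho=1-\alpha\tau^2$. Together these say $(1-\tau)^2=\alpha\tau^2$, whose solution in $(0,1)$ is $\tau=1/(1+\sqrt\alpha)$.

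Two ideas are borrowed. Summing a per-agent inequality is the pattern of the proofs for $\alpha=1$ in [4, 5]. Those proofs describe the equilibrium by a variational inequality and then bound a worst-case ratio over valuations, and neither step is needed here. Comparing an equilibrium with a handicapped optimum is the idea behind the bicriteria bound of Roughgarden and Tardos for selfish routing [6].

## 5. Two by-products

This section is not needed for the theorem.

**Better bounds for curved valuations.** Suppose $v_i(y)=\zeta_i y^\beta$ with $\zeta_i\ge0$ and $0<\beta\le1$, the family used in the experiments of [1]. Then $\mathrm{SW}(\rho\,\mathbf o)=\rho^\beta\,\mathrm{SW}(\mathbf o)$, so every equilibrium attains at least a $\rho^\beta$ fraction of the optimum. For Kelly's mechanism and $\beta=1/2$, the guarantee rises from $3/4$ to $\sqrt3/2$.

**Several resources.** Suppose there are $m$ resources, each sold by its own α-proportional mechanism, and each agent pays the sum of her payments. Let each $v_i:[0,1]^m\to\mathbb R$ be concave and coordinatewise nondecreasing, with $v_i(0)=0$.

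**Proposition.** *In this game too, $\mathrm{SW}(\mathbf x)\ge\mathrm{SW}(\rho\,\mathbf o)\ge\rho\,\mathrm{SW}(\mathbf o)$ for every equilibrium allocation $\mathbf x$ and every allocation $\mathbf o$.*

*Proof.* As before, no resource has exactly one positive bid. Let $A$ be the set of resources with at least two. Fix an agent, and let $d=\rho o-x\in\mathbb R^m$.

Consider the following deviation. On each $e\in A$ she buys the share $x_e+\varepsilon d_e$, with payment function $c_e$ as in (1). On each other resource she bids $\varepsilon^2$, and so receives all of it for the payment $\varepsilon^2$. Her new bundle dominates $x+\varepsilon d$. Concavity, monotonicity and the equilibrium condition give
$$
\varepsilon\big(v(\rho o)-v(x)\big)\le\sum_{e\in A}\big(c_e(x_e+\varepsilon d_e)-c_e(x_e)\big)+m\varepsilon^2 .
$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and apply (3) to each $e\in A$:
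$$
v(\rho o)-v(x)\le\sum_{e\in A}\lambda_e(o_e-x_e).
$$
Every resource in $A$ is fully allocated, so the right side has nonpositive sum over the agents. The second inequality is again concavity. ∎

This covers packing constraints $\sum_i a_{ie}z_i\le1$ with $a_{ie}\ge0$, where each agent has at least one positive coefficient. If agent $i$ has a concave nondecreasing value $w_i(z_i)$ with $w_i(0)=0$, take $v_i(y)=w_i(\min_{e:\,a_{ie}>0}y_e/a_{ie})$. Polytope constraints are listed as a future direction in [1]. For $\alpha=1$, the factor $3/4$ was known for networks [3] and for polyhedral environments [7]. The proposition does not assert that an equilibrium exists, which can fail with several resources even for $\alpha=1$ [3].
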